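\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hilbert}{\mathcal{H}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Random Overlap Structures:\\ Complete Positivity at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix is completely positive if it is the Gram matrix of vectors with nonnegative coordinates. We prove that the overlap matrix of any number of replicas of any Gaussian spin glass is asymptotically completely positive, at every temperature. The Hamiltonian is not perturbed, and nothing is assumed about the free energy. The conclusion is optimal: every completely positive matrix with unit diagonal is a limit of matrices that are sampled with non-vanishing probability in such models. The result follows from a theorem on Random Overlap Structures (ROSt's) that have an infinite past under the cavity mapping, a class that contains every stochastically stable ROSt. We also replace the differentiability hypothesis in the stochastic stability theorem of Arguin and Chatterjee by a necessary and sufficient condition.
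\end{abstract}

\section{Introduction}

The subject of this paper is the geometry that the Gibbs measures of all Gaussian spin glasses have in common. By a \emph{Gaussian spin glass} we mean a sequence of centered Gaussian processes $H_N$ on $\{-1,+1\}^N$ with
$$
E\,H_N(\sigma)H_N(\sigma')=N\,r(\sigma,\sigma')\ ,\qquad r(\sigma,\sigma)=1\ .
$$
The \emph{overlap} $r$ is an arbitrary positive semi-definite kernel, which may depend on $N$. The square of the spin overlap gives the Sherrington-Kirkpatrick (SK) model, and the edge overlap gives the Edwards-Anderson (EA) model. For $\beta>0$, set
$$
\G_{\beta,N}(\sigma)=\frac{e^{\beta H_N(\sigma)}}{Z_N(\beta)}\ ,\qquad
Z_N(\beta)=\sum_\sigma e^{\beta H_N(\sigma)}\ ,\qquad
f_N(\beta)=\frac1N E\log Z_N(\beta)\ .
$$
Independent samples $\sigma^1,\sigma^2,\dots$ from $\G_{\beta,N}$ are called \emph{replicas}. We ask which matrices $(r(\sigma^i,\sigma^j))_{i,j\le n}$ can be observed as $N\to\infty$.

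Arguin and Chatterjee \cite{ArC} proved that if $\lim_N f_N$ exists and is differentiable at $\beta$, then every limit of the Gibbs measures is stochastically stable, a property introduced in \cite{AiC} and established on average over $\beta$ in \cite{CG}. They proposed to derive universal properties of spin glasses from this theorem, and showed for instance that a stable measure is either a point mass or infinite-dimensional. They also showed by an example that stability for one field does not imply ultrametricity.

Our main result identifies the constraint that does hold in this generality, and removes the hypothesis on the free energy. \emph{At every temperature, the overlap matrices of a Gaussian spin glass are asymptotically completely positive, and no smaller closed set of matrices has this property for all models.} For example, five replicas, indexed modulo $5$, satisfy with probability tending to one
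\begin{equation}\label{eqn:pentagon}
\sum_{i=1}^5 r(\sigma^i,\sigma^{i+1})-\sum_{i=1}^5 r(\sigma^i,\sigma^{i+2})\le \frac52+o(1)\ .
\end{equation}
This does not follow from positive semi-definiteness and nonnegativity of the entries: the matrix with entries $3/5$ between neighbors and $0$ between other distinct indices is positive definite and violates it. The theorem applies in particular to the edge overlap of the EA model in any dimension.

The closest earlier results need a perturbation or a particular model. Talagrand's positivity principle \cite[Section 6.6]{Tal} says that overlaps become nonnegative after a perturbation that enforces the Ghirlanda-Guerra identities for all powers of the overlap. Panchenko made it uniform in the underlying measure \cite{PanPos}, and later proved that these identities imply ultrametricity \cite{PanUM}. Without perturbation, positivity was proved for certain mixed $p$-spin models (see \cite{Chen}), and Aronow and Lopatto \cite{AL} recently identified the whole overlap array of the mixed even $p$-spin models. Under stability for infinitely many fields, Arguin and Aizenman \cite{AA} proved ultrametricity when the overlap takes finitely many values. Nonnegative ultrametric overlap matrices are completely positive, so our conclusion is weaker than ultrametricity wherever the latter is known. Its scope is every covariance. For the EA model, stochastic stability at all temperatures was obtained in a metastate formulation by Arguin and Damron \cite{AD}.

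The proof looks at the remote past of the cavity mapping. Conditioning on a finite set $A$ of replicas gives the past field a drift, which converges to a vector $\gamma_A$. Reflecting the field yields inequalities between these vectors. A gradient flow then writes the replicas, approximately and up to a common vector, as nonnegative combinations of orthogonal vectors. Several tools are borrowed. The drift is that of F\"ollmer \cite{Fol}, and passing to its limit is modeled on the entropy theory of random walks \cite{KV}. A shift of the past field also appears in Panchenko's unified stability property \cite{PanUni}. The orthogonal decomposition produced by the flow resembles the nonlinear spectral decompositions of \cite{BBCN}.

The results are stated in Section \ref{section:rost} for ROSt's and in Section \ref{section:spin} for spin glasses. Section \ref{section:past} constructs the drifts and proves their properties. Section \ref{section:flow}, which is deterministic, deduces complete positivity. Section \ref{section:examples} contains the examples that show optimality.

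\subsection{Random Overlap Structures with an Infinite Past}
\label{section:rost}

Let $\hilbert=\ell^2$, with inner product ``$\cdot$'' and unit ball $\B$. A \emph{ROSt} is a random positive semi-definite $\N\times\N$ matrix $(q_{ij})$ with unit diagonal whose law is invariant under finite permutations of the indices. The laws of ROSt's form a compact metric space for convergence of finite-dimensional distributions.

We use two published results. The first is the Dovbysh-Sudakov theorem \cite{DS,PanDS}. A positive semi-definite array with diagonal entries at most $1$, whose law is invariant under finite permutations, has the law of
\begin{equation}\label{eqn:DS}
\big(v^i\cdot v^j+a_i\delta_{ij}\big)_{i,j\in\N}\ ,
\end{equation}
where the pairs $(v^i,a_i)$ are conditionally i.i.d.\ given a random probability measure on $\B\times[0,1]$. The marginal $\mu$ of this measure on $\B$ is called a \emph{sampling measure}. The law of the off-diagonal entries determines the law of $\mu$ up to a random isometry (see also \cite[Proposition 1.3]{ArC}).

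The second concerns the \emph{cavity mapping}. Let $l$ be a centered Gaussian field on $\B$ with covariance $v\cdot v'$, independent of $\mu$. If $\mu$ is a sampling measure for the law $\prob$, let $\Phi_\lambda\prob$ be the law of the ROSt whose sampling measure is proportional to
$$
e^{\lambda l(v)-\frac{\lambda^2}{2}\|v\|^2}\mu(dv)\ .
$$
By \cite[Theorem 1.4 and Lemma 2.4]{ArC}, $\Phi_\lambda$ is well defined and continuous, and $\Phi_\lambda\Phi_{\lambda'}=\Phi_{\sqrt{\lambda^2+\lambda'^2}}$. The law $\prob$ is \emph{stochastically stable} if $\Phi_\lambda\prob=\prob$ for every $\lambda>0$. We work with a weaker property.

\begin{df}\label{df:ancient}
The law $\prob$ of a ROSt is ancient if there are laws $\prob_0=\prob,\prob_1,\prob_2,\dots$ such that $\Phi_1\prob_{t+1}=\prob_t$ for all $t$.
\end{df}

A law that is invariant under $\Phi_\lambda$ for a single $\lambda>0$ is ancient: take $\prob_t=\Phi_{\sqrt{k\lambda^2-t}}\,\prob$ for any large integer $k$.

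Let $\CP_n$ be the set of $n\times n$ \emph{completely positive} matrices, that is, of Gram matrices of $n$ vectors in $[0,\infty)^m$ for some $m$. It is a closed convex cone. For $n\le4$ it consists of the positive semi-definite matrices with nonnegative entries, and for $n\ge5$ it is strictly smaller \cite{BS}.

\begin{thm}\label{thm:main}
Let $\mu$ be a sampling measure of an ancient ROSt, for example of a stochastically stable one. Let $S$ be its support and $q_0=\inf_{v,v'\in S}v\cdot v'$. Almost surely, $q_0\ge0$ and
$$
\big(v^i\cdot v^j-q_0\big)_{i,j\le n}\in\CP_n\qquad\text{for all $n$ and all $v^1,\dots,v^n\in S$.}
$$
\end{thm}

There is no assumption on the set of values of the overlap, or on the atoms of $\mu$. The theorem can be restated as an embedding of the whole support.

\begin{cor}
Almost surely, there are a finite measure $\Lambda$ and a linear isometry from the span of $S$ into $L^2(\Lambda)$ that maps every point of $S$ to a nonnegative function.
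\end{cor}

\begin{proof}
Let $(v^j)$ be dense in $S$. For each $n$, write $v^i\cdot v^j=\sum_\alpha c_{i\alpha}c_{j\alpha}$ for $i,j\le n$, with $c_{j\alpha}\ge0$, and put $c_{j\alpha}=0$ for $j>n$. Let $\Lambda_n$ give mass $w_\alpha=\sum_j2^{-j}c_{j\alpha}^2$ to the point $(c_{j\alpha}/\sqrt{w_\alpha})_j$ whenever $w_\alpha>0$. These measures have mass at most $1$ and live on the compact set $\prod_j[0,2^{j/2}]$. Any limit point $\Lambda$ satisfies $\int y_iy_j\,\Lambda(dy)=v^i\cdot v^j$. Send $v^j$ to the coordinate function $y_j$.
\end{proof}

\subsection{Application to Spin Glasses}
\label{section:spin}

Limits of Gibbs measures are always ancient. This gives a statement that is uniform over all models.

\begin{thm}\label{thm:uniform}
For every $n$ there is a function $\eps_n(\lambda)$, tending to $0$ as $\lambda\to\infty$, with the following property. If $\rho$ is any probability measure on $\B$ and $\G$ is the probability measure proportional to $e^{\lambda l(v)}\rho(dv)$, then
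$$
E\,\G^{\otimes n}\Big[\dist\big((v^i\cdot v^j)_{i,j\le n},\CP_n\big)\Big]\le\eps_n(\lambda)\ .
$$
\end{thm}

\begin{proof}
Otherwise there are $\lambda_k\to\infty$ and $\rho_k$ for which the left side stays bounded away from $0$. Let $\prob^k$ be the law of the ROSt with sampling measure proportional to $e^{\lambda_k^2\|v\|^2/2}\rho_k(dv)$, and set $\prob^k_t=\Phi_{\sqrt{\lambda_k^2-t}}\,\prob^k$ for integers $0\le t\le\lambda_k^2$. The $k$-th Gibbs measure is a sampling measure of $\prob_0^k$, and $\Phi_1\prob^k_{t+1}=\prob^k_t$. Along a subsequence, $\prob^k_t\to\prob_t$ for every $t$. By continuity of $\Phi_1$, the law $\prob_0$ is ancient.

Along a further subsequence, the Gram array of the replicas, diagonal included, converges in law to an array \eqref{eqn:DS} in which the $v^i$ are drawn from a sampling measure of $\prob_0$. The cone $\CP_n$ contains the nonnegative diagonal matrices and the matrix of ones. By Theorem \ref{thm:main}, it contains the upper left $n\times n$ block of the limit array almost surely. This is a contradiction.
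\end{proof}

For a spin glass, embed the configurations in $\B$ so that $r$ becomes the inner product, and take $\lambda=\beta\sqrt N$. This proves the first half of the next theorem. The second half is proved in Section \ref{section:examples}. Write $R_n=(r(\sigma^i,\sigma^j))_{i,j\le n}$.

\begin{thm}\label{thm:spin}
Fix $\beta>0$ and $n\ge2$.
\begin{enumerate}
\item For every Gaussian spin glass,
$$
E\,\G_{\beta,N}^{\otimes n}\big[\dist(R_n,\CP_n)\big]\le\eps_n(\beta\sqrt N)\longrightarrow0\ .
$$
\item For a dense set of matrices $M$ in $\{M\in\CP_n: M_{ii}=1 \text{ for all } i\}$, there is a Gaussian spin glass such that $\lim_Nf_N$ exists and is differentiable at $\beta$, and
$$
\liminf_{N\to\infty}E\,\G_{\beta,N}^{\otimes n}\{R_n=M\}>0\ .
$$
\end{enumerate}
\end{thm}

Since $\rho$ is arbitrary, the first half remains true after any deterministic term is added to the Hamiltonian. It implies that every quadratic form that is nonnegative on $[0,\infty)^n$ gives an inequality for overlaps. For instance, by the Motzkin-Straus theorem \cite{MS}, every graph on $\{1,\dots,n\}$ with edge set $\mathcal E$ and clique number $k$ gives
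$$
2\sum_{\{i,j\}\in\mathcal E}r(\sigma^i,\sigma^j)\le\Big(1-\frac1k\Big)\sum_{i,j=1}^nr(\sigma^i,\sigma^j)+o(1)
$$
with probability tending to one. The pentagon gives \eqref{eqn:pentagon}.

Theorem \ref{thm:spin} covers limits that are not stochastically stable. The next proposition says exactly when such limits occur. The link between thermal fluctuations of the energy and the identity $\Delta=0$ below is well known, see \cite{AiC,CG}.

\begin{prop}\label{prop:criterion}
Let $\prob_N$ be the law of the ROSt $(r(\sigma^i,\sigma^j))_{i,j\in\N}$ at inverse temperature $\beta>0$. All limit points of $(\prob_N)$ are stochastically stable if and only if $f_N''(\beta)=o(N)$. There are Gaussian spin glasses and values of $\beta$ for which this fails.
\end{prop}

\begin{proof}
Note that $f_N''(\beta)/N=E\Var_{\G_{\beta,N}}(H_N/N)$, and suppose that this tends to $0$. Fix $\lambda$ and let $\beta_N=\sqrt{\beta^2-\lambda^2/N}$. The density of $\G_{\beta_N,N}$ with respect to $\G_{\beta,N}$ is proportional to $e^{-\kappa_NH_N/N}$ with $\kappa_N$ bounded, and $\max|H_N|\le2N$ with probability tending to one. Hence the total variation distance between the two measures tends to $0$ in probability, and their ROSt's have the same limit along any subsequence. Since $\Phi_\lambda$ is continuous and maps the first ROSt to the second, this limit is invariant.

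For the converse, put $q(\prob)=\E\,q_{12}$ and $\Delta(\prob)=\E[q_{12}^2-4q_{12}q_{13}+3q_{12}q_{34}]$. Gaussian integration by parts gives
$$
q(\Phi_1\prob_N)-q(\prob_N)=\int_0^1\Delta(\Phi_{\sqrt s}\,\prob_N)\,ds\ ,\qquad
f_N''(\beta)=1-q(\prob_N)-2\beta^2N\Delta(\prob_N)\ .
$$
The first identity passes to the limit and shows that $\Delta=0$ at a stable limit point. If all limit points are stable, the second identity gives $f_N''(\beta)=o(N)$. An example in which the condition fails is given in Section \ref{section:examples}.
\end{proof}

Our results determine which overlap matrices can occur. They do not classify the \emph{laws} of stochastically stable ROSt's, and the proof gives no rate for $\eps_n$.

\section{The Past of the Cavity Mapping}
\label{section:past}

\subsection{The Drift of a Set of Replicas}

Let $\rho$ be a probability measure on $\B$ and $W=(W^i)_{i\in\N}$ a sequence of independent Brownian motions. Write $W_s(v)=\sum_iW^i_sv_i$ and
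$$
p_s(v)=\frac{e^{W_s(v)-s\|v\|^2/2}}{\int e^{W_s(w)-s\|w\|^2/2}\rho(dw)}\ ,\qquad
\rho_s=p_s\,\rho\ ,\qquad b_s=\int v\,\rho_s(dv)\ .
$$
Fix $T$. Given $W$, let $v^1,v^2,\dots$ be i.i.d.\ with law $\rho_T$. For a finite set $A\subset\N$, put $v^A=(v^j)_{j\in A}$ and $\phi_A=\prod_{j\in A}p_T(v^j)$. Let $E_W$ denote integration against Wiener measure with $v^A$ held fixed, and define
$$
\Gamma_T(\rho,v^A)=\frac{E_W\big[\phi_A\sum_{j\in A}(v^j-b_T)\big]}{E_W\,\phi_A}\ .
$$
This vector has norm at most $2|A|$, lies in the closed span of the support of $\rho$, and transforms covariantly under isometries. Given $v^A$, the law of $W$ has density $e^{\iota_A}$ with respect to Wiener measure, where $\iota_A=\log(\phi_A/E_W\phi_A)$. Therefore
\begin{equation}\label{eqn:martingale}
d_s:=E\Big[\sum_{j\in A}(v^j-b_T)\ \Big|\ v^A,\ (W_{s'})_{s'\le s}\Big]=\Gamma_{T-s}(\rho_s,v^A)\ .
\end{equation}
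The gradient of $\log\phi_A$ with respect to $W_T$ is $\sum_{j\in A}(v^j-b_T)$. So the bounded martingale $d_s$ is the logarithmic gradient of $M_s=E_W[\phi_A\mid W_s]$, and the Clark-Ocone formula reads $dM_s=M_s\,d_s\cdot dW_s$. By Girsanov's theorem,
\begin{equation}\label{eqn:girsanov}
\widetilde W_s=W_s-\int_0^sd_{s'}\,ds'\ ,\qquad
\iota_A=\int_0^Td_s\cdot d\widetilde W_s+\frac12\int_0^T\|d_s\|^2\,ds\ ,
\end{equation}
where $\widetilde W$ is a sequence of independent Brownian motions that is independent of $v^A$.

Now let $(\prob_t)$ be as in Definition \ref{df:ancient}. For an integer $T$, take for $\rho$ a sampling measure of $\prob_T$, independent of $W$, and put $\mu_t=\rho_{T-t}$ for $t=0,\dots,T$. Draw an infinite i.i.d.\ sample from each $\mu_t$, and call its elements the vectors of \emph{age} $t$. Since $\mu_t$ is a sampling measure of $\prob_t$, the law of the Gram matrix of the vectors of age at most $t$ does not depend on $T\ge t$. Kolmogorov's theorem gives a single random Gram array containing all ages.

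For each $T$, this array can be realized in the following way, which we call the \emph{$T$-th realization}. Place the vectors of age at least $T$ in $\hilbert$, as measurable functions of their Gram matrix, by the Gram-Schmidt procedure. Let $\F_T$ be the $\sigma$-algebra they generate. For $t\ge T$, recover $\mu_t$ as the limit of the empirical measures of the vectors of age $t$. Then generate the younger vectors from $\rho=\mu_T$ with an independent $W$, as above. The resulting array has the correct law, by the Markov property of $(\rho_s)$ and the invariance of $W$ under isometries.

The measures $\mu_t$ are mutually equivalent. Let $S$ be their common support and $K$ its closed convex hull. From now on $v^1,v^2,\dots$ are the vectors of age $0$. Every tail of this sequence is almost surely dense in $S$.

Two realizations of one array differ by a unique isometry between the closed spans of their supports. A vector of this span that is a function of the array therefore makes sense in all realizations, and the joint law of the inner products of such vectors does not depend on $T$. We call such a vector \emph{$A$-determined} if, for every $T$, it is a function of $\F_T$ and $v^A$ in the $T$-th realization.

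Put $\gamma_A^t=\Gamma_t(\mu_t,v^A)$. By \eqref{eqn:martingale}, $\gamma_A^t=d_{T-t}$ in the $T$-th realization when $t\le T$. Hence
$$
\E\|\gamma_A^s-\gamma_A^t\|^2=\E\|\gamma_A^s\|^2-\E\|\gamma_A^t\|^2\qquad\text{for } s\le t\ ,
$$
and $\gamma_A^t$ converges in $L^2$ as $t\to\infty$. The limit $\gamma_A$ is the \emph{drift} of $A$. It is bounded, and $\gamma_\emptyset=0$. It is $A$-determined, because $\gamma_A^t$ is a function of $\F_T$ and $v^A$ for all $t\ge T$. We write $\gamma_j$ for $\gamma_{\{j\}}$.

\begin{lem}\label{lem:drift}
In the $T$-th realization,
$$
W_T=\xi_A+T\gamma_A+\eta_A\ ,
$$
where $\xi_A$ is a sequence of i.i.d.\ $\mathcal N(0,T)$ variables independent of $(\F_T,v^A)$, and $\eta_A\in\hilbert$. As $T\to\infty$,
$$
\E\|\eta_A\|^2=o(T^2)\ ,\qquad \E\Big|\iota_A-\frac T2\|\gamma_A\|^2\Big|=o(T)\ .
$$
Moreover, for every bounded $A$-determined vector $e$ and every fixed $L\ge0$,
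\begin{equation}\label{eqn:lln}
\E\big(T^{-1}W_{T-L}(e)-e\cdot\gamma_A\big)^2\longrightarrow0\ .
\end{equation}
\end{lem}

\begin{proof}
If $t$ is an integer and $s\le T-t$, the martingale property gives $\E\|d_s-d_0\|^2\le\E\|\gamma_A^t-\gamma_A^T\|^2$. It follows that $\int_0^T\E\|d_s-\gamma_A\|^2ds=o(T)$. Apply \eqref{eqn:girsanov} conditionally on $\F_T$, with $\xi_A=\widetilde W_T$ and $\eta_A=\int_0^T(d_s-\gamma_A)\,ds$. The stochastic integral in \eqref{eqn:girsanov} and the variable $\widetilde W_{T-L}(e)$ are both $O(\sqrt T)$ in $L^2$.
\end{proof}

\subsection{Properties of the Drifts}

Let $\pi_K$ be the nearest-point projection onto $K$. Consider the smallest family of random vectors that contains $v^j$ for $j\in A$ and $\gamma_B$ for $B\subset A$, and that is stable under $\pi_K$ and under rational linear combinations. This family is countable. Since $K$ is $\F_T$-measurable for every $T$, each member is bounded and $A$-determined. The closure of the set of their values is a random closed subspace $V_A$ of the closed span of $S$, and it increases with $A$. Let $P_A$ be the orthogonal projection onto $V_A$.

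\begin{prop}\label{prop:axioms}
Almost surely, the following hold for all finite sets $A,B\subset\N$.
\begin{enumerate}
\item[(a)] $P_AK\subset K$.
\item[(b)] If $A\cap B=\emptyset$, then $\ \sum_{j\in B}v^j-(\gamma_{A\cup B}-\gamma_A)\in|B|\,K$.
\item[(c)] If $A\cap B=\emptyset$, then $\|P_A\gamma_B\|^2\le\gamma_A\cdot\gamma_B$.
\item[(d)] If $c\in K\cap V_A$, then $0\le\gamma_B\cdot c\le\gamma_A\cdot c$.
\item[(e)] If $c\in K$ is orthogonal to every $\gamma_j$, then $c\cdot v=\|c\|^2$ for all $v\in K$. In particular, $c$ is the point of least norm in $K$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $c\in K$, $y=P_Ac$ and $y'=\pi_K(y)$. Since $\pi_K$ is continuous, it preserves $V_A$, so $y'\in V_A$. Then $\|y-y'\|^2=(y-y')\cdot(c-y')\le0$. Hence $y\in K$.

\medskip
(b) Let $y$ be the vector in the statement, and let $e$ be $y$ minus its nearest point in $|B|K$. The vector $e$ is $(A\cup B)$-determined and bounded by a constant $C_0$, and
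\begin{equation}\label{eqn:separate}
e\cdot(y-w)\ge\|e\|^2\qquad\text{for all } w\in|B|K\ .
\end{equation}
To show that $e=0$, we resample $v^B$ at an earlier time, favoring the event that $e$ is large.

Fix $\eps>0$, $\kappa\in(0,1)$ and $L\in\N$, and work in the $T$-th realization with $T>L$. Regard $\psi=\kappa+\mathbf 1\{\|e\|>\eps\}$ as an $\F_T$-measurable function of $(v^A,v^B)$. Define a probability $\mathbb Q$ under which $(\F_T,W,v^A)$ keeps its law and $v^B$ has conditional law
$$
\nu=\frac{\psi(v^A,\cdot)\,\mu_L^{\otimes B}}{\mu_L^{\otimes B}(\psi(v^A,\cdot))}\ .
$$
Its density with respect to the original law is at most $2\kappa^{-1}\prod_{j\in B}(d\mu_L/d\mu_0)(v^j)$. This density is bounded in $L^2$ uniformly in $T$. Indeed, its second moment is at most $4\kappa^{-2}\,\E\big[(\mu_L(e^X)\mu_L(e^{-X}))^{|B|}\big]$, where $X(v)=W_T(v)-W_{T-L}(v)-L\|v\|^2/2$. By Jensen's inequality, this is bounded in terms of $\kappa$, $L$ and $|B|$.

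Under $\mathbb Q$, given $(\F_T,v^A,v^B)$, the density of $W_{T-L}$ with respect to its Gaussian law is proportional to
$$
E_W[\phi_A\mid W_{T-L}]\ \frac{\prod_{j\in B}p_{T-L}(v^j)}{\mu_L^{\otimes B}(\psi(v^A,\cdot))}\ .
$$
The logarithmic gradient of the first factor is $\gamma_A^L$. That of the second is $\sum_{j\in B}v^j-w$, where $w$ is the mean of $\sum_{j\in B}v^j$ under $\nu$. Note that $w\in|B|K$. Gaussian integration by parts gives
$$
\E_{\mathbb Q}\,W_{T-L}(e)=(T-L)\,\E_{\mathbb Q}\Big[e\cdot\Big(\gamma_A^L+\sum_{j\in B}v^j-w\Big)\Big]\ .
$$
By \eqref{eqn:lln} and the $L^2$ bound on the density, the left side equals $T\,\E_{\mathbb Q}[e\cdot\gamma_{A\cup B}]+o(T)$. With \eqref{eqn:separate}, we obtain as $T\to\infty$
$$
\E_{\mathbb Q}\|e\|^2\le\E_{\mathbb Q}[e\cdot(y-w)]
=\E_{\mathbb Q}[e\cdot(\gamma_A-\gamma_A^L)]+o(1)
\le C_0\,\E\|\gamma_A-\gamma_A^L\|+o(1)\ .
$$
The last step uses the fact that $(\F_T,W,v^A)$ has the same law under both measures.

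Let $m$ be the $\mu_L^{\otimes B}$-measure of the set of $v^B$ for which $\|e\|>\eps$. Its law does not depend on $T$, and $\mathbb Q(\|e\|>\eps)\ge\E[m/(\kappa+m)]$. Since $\mu_L$ and $\mu_0$ are equivalent, $m>0$ almost surely on $\{\|e\|>\eps\}$. Letting $T\to\infty$ and then $\kappa\to0$, we get
$$
\eps^2\,\prob(\|e\|>\eps)\le C_0\,\E\|\gamma_A-\gamma_A^L\|\ .
$$
The right side vanishes as $L\to\infty$.

\medskip
(c) We prove a more general inequality. Let $B\subset B'$, let $A$ be disjoint from $B'$, let $\tau\in\{-1,+1\}$, and put $z=\gamma_{B'}-\tau\gamma_B$. We claim that
\begin{equation}\label{eqn:reflection}
\|P_Az\|^2\le2\,z\cdot\gamma_A\ .
\end{equation}
The case $B'=B$, $\tau=-1$ is (c).

The point is that the field $W_T-Tz$ is almost Gaussian. By Lemma \ref{lem:drift}, the triples $(\F_T,v^B,\tau\xi_{B'})$ and $(\F_T,v^B,\xi_B)$ have the same law. Using an independent uniform variable $\zeta$, we can construct a function $\eta'$ of $(\F_T,v^B,\xi_{B'},\zeta)$ such that $(\F_T,v^B,\tau\xi_{B'},\eta')$ has the law of $(\F_T,v^B,\xi_B,\eta_B)$. Then
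$$
W':=\tau\big(\tau\xi_{B'}+T\gamma_B+\eta'\big)=W_T-Tz-\eta_{B'}+\tau\eta'
$$
is a sequence of i.i.d.\ $\mathcal N(0,T)$ variables independent of $\F_T$. It is a function of $(\F_T,W,v^{B'},\zeta)$.

Multiply the probability measure by $e^{-\iota_A}$. Because $A$ and $B'$ are disjoint, this makes $v^A$ independent of $(W,v^{B'},\zeta)$ given $\F_T$, and leaves the law of $(\F_T,W,v^{B'},\zeta)$ unchanged. So every bounded $A$-determined vector $e$ satisfies
$$
\E\exp\Big(W'(e)-\frac T2\|e\|^2-\iota_A\Big)=1\ .
$$
For any $\delta>0$, the exponent therefore exceeds $\delta T$ with probability at most $e^{-\delta T}$. By Lemma \ref{lem:drift}, the exponent divided by $T$ differs by $o(1)$ in probability from
$$
e\cdot(\gamma_A-z)-\tfrac12\|e\|^2-\tfrac12\|\gamma_A\|^2\ .
$$
The law of this variable does not depend on $T$, so it is almost surely nonpositive. Take the supremum over the countable family that defines $V_A$. This gives $\|\gamma_A-P_Az\|^2\le\|\gamma_A\|^2$, which is \eqref{eqn:reflection}.

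\medskip
(d) Let $B\subset B'$, $z=\gamma_{B'}-\gamma_B$ and $m=\inf_{c\in K}z\cdot c$. For $j\notin B'$, part (b) gives $v^j-\gamma_j\in K$, so $z\cdot\gamma_j\le z\cdot v^j-m$. Since $v^j\in V_{\{j\}}\cap\B$, inequality \eqref{eqn:reflection} yields
$$
(z\cdot v^j)^2\le2(z\cdot v^j-m)\ .
$$
We can choose $j$ with $z\cdot v^j$ arbitrarily close to $m$. Hence $m=0$. This shows that $0\le\gamma_B\cdot c\le\gamma_{A\cup B}\cdot c$ for all $c\in K$.

An $A$-determined vector is also $(A\cup B)$-determined, so \eqref{eqn:lln} applies to it with both sets. It follows that $P_A\gamma_{A\cup B}=\gamma_A$, and (d) is proved.

\medskip
(e) Let $\Pi$ be the projection onto the orthogonal complement of $\{\gamma_j:j\in\N\}$. In the $T$-th realization, $\gamma_j=h(v^j)$ for an $\F_T$-measurable function $h$ that does not depend on $j$. The closure of $\{\gamma_j\}$ is the support of the image of $\mu_0$ under $h$, which is also the support of the image of $\mu_T$. Hence $\Pi$ is $\F_T$-measurable. If $b$ is the barycenter of $\mu_0$, then \eqref{eqn:martingale} gives
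$$
\E\|\Pi(v^1-b)\|^2=\E[\Pi v^1\cdot(v^1-b)]=\E[\Pi v^1\cdot\gamma_{\{1\}}^T]\ .
$$
As $T\to\infty$, the right side tends to $\E[\Pi v^1\cdot\gamma_1]=0$. So $\Pi$ is constant on $S$, and therefore on $K$. If $c\in K$ and $\Pi c=c$, then $c\cdot v=c\cdot\Pi v=\|c\|^2$ for all $v\in K$.
\end{proof}

\section{Complete Positivity from the Drifts}
\label{section:flow}

Fix an outcome for which Proposition \ref{prop:axioms} holds and every tail of $(v^j)$ is dense in $S$. The letters (a)--(e) refer to that proposition. Fix $I=\{1,\dots,n\}$ and write
$$
V=V_I\ ,\qquad P=P_I\ ,\qquad\gamma=\gamma_I\ ,\qquad C=K\cap V\ .
$$
By (a), $C=PK$. Thus the closed span of $C$ is $V$, and every $z\in V$ has the same minimum on $C$ as on $K$. For a closed subspace $U\subset V$, let $P_U$ be the orthogonal projection onto $U$ and put $g_U=P_U\gamma$.

\subsection{Solid and Visible Subspaces}

Let $\mathcal S$ be the set of linear contractions $R$ of $V$ such that $RC\subset C$ and $\gamma\cdot Rc\le\gamma\cdot c$ for all $c\in C$. It is convex, stable under products, and closed in the weak operator topology. Call a closed subspace $U\subset V$ \emph{solid} if $P_U\in\mathcal S$.

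By von Neumann's mean ergodic theorem, the space of fixed vectors of any $R\in\mathcal S$ is solid. Taking $R=\sum_i2^{-i}P_{U_i}$ shows that a countable intersection of solid subspaces is solid. By separability, so is an arbitrary intersection. For a subspace $Y\subset V$ and $u\in C$, we can therefore define $[Y,u]$ as the smallest solid subspace containing $Y$ and $u$.

Every finite set $A$ provides an element of $\mathcal S$, namely the restriction $R_A$ of $PP_A$ to $V$. Indeed, $R_AC\subset C$ by (a), and two applications of (d) give
\begin{equation}\label{eqn:RA}
\gamma\cdot R_Ac=\gamma\cdot P_Ac\le\gamma_A\cdot P_Ac=\gamma_A\cdot c\le\gamma\cdot c\qquad\text{for } c\in C\ .
\end{equation}

\begin{df}
A closed subspace $Y\subset V$ is visible if there are finite sets $A_k$, disjoint from $I$, such that $P_{A_k}y\to y$ for all $y\in Y$ and $P\gamma_{A_k}\to g_Y$ weakly.
\end{df}

The subspace $\{0\}$ is visible, with $A_k=\emptyset$. The next lemma says that at a point $u$, the direction $g_Y-g_{[Y,u]}$ is tangent to $C$.

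\begin{lem}\label{lem:tangent}
Let $Y$ be visible, $u\in C$ and $U=[Y,u]$. Then $U$ is visible. Moreover, if $z\in V$ satisfies $z\cdot u=\min_{c\in C}z\cdot c$, then
$$
z\cdot(g_U-g_Y)\le0\ .
$$
\end{lem}

\begin{proof}
It suffices to prove both claims for a given $z$, since $z=0$ is allowed. Put $z'=\gamma-g_U$. As $U$ is solid, $z'\cdot c\ge0=z'\cdot u$ for all $c\in C$. So $u$ minimizes both $z$ and $z'$ on $K$.

Let $(A_k)$ be as in the definition for $Y$. There are sets $D_k$ with $k$ elements, disjoint from $I\cup A_k$, such that
\begin{equation}\label{eqn:sample}
\Big\|\frac1k\sum_{j\in D_k}v^j-u\Big\|<\frac3{\sqrt k}\ ,\qquad
\sum_{j\in D_k}(z+z')\cdot(v^j-u)<\frac1k\ .
\end{equation}
To see this, take a finitely supported probability measure on $S$ whose barycenter is within $\eps$ of $u$, and draw $k$ points from it independently. Their mean is within $2/\sqrt k$ of the barycenter with probability at least $3/4$. The second sum in \eqref{eqn:sample}, computed for these points, is nonnegative and has expectation at most $k\eps\|z+z'\|$. For small $\eps$, both inequalities hold for some choice of the points. Now replace the points by nearby replicas with distinct new indices.

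Let $B_k=A_k\cup D_k$ and $x_k=P\gamma_{B_k}$. By (c), $\|x_k\|^2\le\gamma\cdot x_k$, so $(x_k)$ is bounded. Passing to a subsequence, we may assume that $x_k\to x$ weakly and that $R_{B_k}\to R\in\mathcal S$ in the weak operator topology. Then
\begin{equation}\label{eqn:x}
\|x\|^2\le\gamma\cdot x\ .
\end{equation}
The operator $R$ fixes $Y$, and it fixes $u$ by \eqref{eqn:sample}. Its space of fixed vectors is solid, so $R$ fixes $U$. For $y\in U$ we get $\|P_{B_k}y\|^2=y\cdot R_{B_k}y\to\|y\|^2$, that is, $P_{B_k}y\to y$.

For $c\in C\cap U$, passing to the limit in \eqref{eqn:RA} gives $x\cdot c=\gamma\cdot c$. The set $C\cap U=P_UC$ has closed span $U$. Hence $P_Ux=g_U$.

Let $y$ be either $z$ or $z'$. Since $u$ minimizes both on $K$, (b) and \eqref{eqn:sample} give
$$
y\cdot(\gamma_{B_k}-\gamma_{A_k})\le\sum_{j\in D_k}y\cdot(v^j-u)<\frac1k\ .
$$
In the limit,
\begin{equation}\label{eqn:two}
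z\cdot(x-g_Y)\le0\ ,\qquad z'\cdot(x-g_Y)\le0\ .
\end{equation}
Since $z'\perp g_Y$, the second inequality says that $\gamma\cdot x\le g_U\cdot x=\|g_U\|^2$. By \eqref{eqn:x}, $\|x\|\le\|g_U\|=\|P_Ux\|$, so $x=g_U$. Thus the sets $B_k$ show that $U$ is visible, and the first inequality of \eqref{eqn:two} is the second claim.
\end{proof}

\subsection{Decomposition along a Chain}

By a \emph{chain} we mean a finite family $Y_0\subset Y_1\subset\dots\subset Y_m$ of visible subspaces. Its \emph{cone} is the set of nonnegative combinations of the vectors $g_{Y_{k+1}}-g_{Y_k}$. These vectors are mutually orthogonal. Hence the Gram matrix of any finite family in the cone is completely positive.

\begin{lem}\label{lem:flow}
Let $Y$ be visible, $u\in C$ and $\eps>0$. There is $u'\in C$ with $g_{[Y,u']}=g_Y$, and there is a chain with smallest element $[Y,u']$ and largest element $[Y,u]$, such that $u-u'$ is within $\eps$ of the cone of this chain.
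\end{lem}

\begin{proof}
Choose $\delta_i>0$ with $\sum_i\delta_i=\infty$ and $\|\gamma\|(\sum_i\delta_i^2)^{1/2}\le\eps/2$. Starting from $u_0=u$, define
$$
U_i=[Y,u_i]\ ,\qquad h_i=g_{U_i}-g_Y\ ,\qquad u_{i+1}=\pi_C(u_i-\delta_ih_i)\ ,
$$
where $\pi_C$ is the nearest-point projection onto $C$. Each $U_i$ is visible by Lemma \ref{lem:tangent}. Since $u_i-\delta_ih_i\in U_i$ and $P_{U_i}C\subset C$, the nearest point $u_{i+1}$ belongs to $U_i$. Therefore $U_{i+1}\subset U_i$, and
\begin{equation}\label{eqn:nested}
\sum_i\|h_i-h_{i+1}\|^2\le\|\gamma\|^2\ ,\qquad h_i\cdot h_k=\|h_k\|^2\quad\text{for } i\le k\ .
\end{equation}

Let $z_i=u_{i+1}-u_i+\delta_ih_i$ be the correction made by the projection. The point $u_{i+1}$ minimizes $z_i$ on $C$. Hence $z_i\cdot(u_{i+1}-u_i)\le0$, and $z_i\cdot h_{i+1}\le0$ by Lemma \ref{lem:tangent}. It follows that
$$
\|z_i\|^2\le\delta_i\,z_i\cdot h_i\le\delta_i\,z_i\cdot(h_i-h_{i+1})\ .
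$$
Thus $\|z_i\|\le\delta_i\|h_i-h_{i+1}\|$. By \eqref{eqn:nested} and the Cauchy-Schwarz inequality, $\sum_i\|z_i\|\le\eps/2$.

The sums
$$
s_m:=\sum_{i<m}\delta_ih_i=u-u_m+\sum_{i<m}z_i
$$
are therefore bounded. By \eqref{eqn:nested}, $\|s_{m'}-s_m\|^2\le\|s_{m'}\|^2-\|s_m\|^2$ for $m\le m'$, so $s_m$ converges. Also $\|s_m\|\ge\|h_m\|\sum_{i<m}\delta_i$, so $h_m\to0$.

Consequently $u_m$ converges to a point $u'\in C\cap\bigcap_iU_i$. The subspace $[Y,u']$ lies between $Y$ and every $U_i$, so $\|g_{[Y,u']}-g_Y\|\le\|h_i\|\to0$. For large $m$ we have $\|u-u'-s_m\|\le\eps$, and $s_m$ belongs to the cone of the chain $[Y,u']\subset U_m\subset\dots\subset U_0$.
\end{proof}

Let $v_*$ be the point of least norm in $K$.

\begin{prop}\label{prop:refine}
Let $\{0\}=Y_0\subset\dots\subset Y_m$ be a chain, $u\in C$ and $\eps>0$. There is a chain starting at $\{0\}$ whose cone contains the cone of the given chain and is within distance $\eps$ of $u-v_*$. Moreover, $v_*\cdot v=\|v_*\|^2$ for all $v\in K$.
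\end{prop}

\begin{proof}
Set $w_{m+1}=u$. For $k=m,m-1,\dots,0$, apply Lemma \ref{lem:flow} to $Y_k$ and $w_{k+1}$, with error $\eps/(m+1)$. This produces a point $w_k\in C$ and a chain from $Y_k':=[Y_k,w_k]$ to $[Y_k,w_{k+1}]$, with $g_{Y_k'}=g_{Y_k}$.

For $k<m$ we have $[Y_k,w_{k+1}]\subset[Y_{k+1},w_{k+1}]=Y_{k+1}'$. So these chains, together with $\{0\}$, form a single chain. Its cone contains each vector $g_{Y_{k+1}}-g_{Y_k}=g_{Y'_{k+1}}-g_{Y'_k}$, and it is within $\eps$ of $\sum_k(w_{k+1}-w_k)=u-w_0$.

Finally, $w_0\in Y_0'$ and $g_{Y_0'}=0$, so $\gamma\cdot w_0=0$. By (d), $w_0$ is orthogonal to every $\gamma_j$. By (e), $w_0=v_*$ and $v_*\cdot v=\|v_*\|^2$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is invariant under isometries, so we may take $\mu=\mu_0$. Start from the chain $\{0\}$ and apply Proposition \ref{prop:refine} successively to $u=v^1,\dots,v^n$. The cone of the final chain is within $\eps$ of each $v^j-v_*$. Since $\eps$ is arbitrary and $\CP_n$ is closed, $\CP_n$ contains the matrix with entries
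$$
(v^i-v_*)\cdot(v^j-v_*)=v^i\cdot v^j-\|v_*\|^2\ .
$$
This holds for every $n$. By density of $(v^j)$, it holds for arbitrary points of $S$. In particular $q_0\ge\|v_*\|^2$. Conversely, $v_*$ is in the closed convex hull of $S$, so $q_0\le\|v_*\|^2$.
\end{proof}

\section{Optimality and Examples}
\label{section:examples}

Both examples are built from Random Energy Models, and use the following standard facts (see \cite[Chapter 9]{Bov}). Let $X(k)$ be a family of $e^{\alpha N+O(1)}$ independent $\mathcal N(0,N)$ variables, with $\alpha>0$, and let $a_N$ be a median of their maximum. Then $a_N/N\to\sqrt{2\alpha}$, and for every $\theta>\sqrt{2\alpha}$ the sequences
\begin{equation}\label{eqn:REM}
\max_kX(k)-a_N\qquad\text{and}\qquad\log\sum_ke^{\theta X(k)}-\theta a_N
\end{equation}
are tight.

The first construction extends the example of two uncoupled models at the end of \cite{ArC}. It is also close to the nonhierarchical models of Bolthausen and Kistler \cite{BK}.

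\begin{proof}[Proof of part 2 of Theorem \ref{thm:spin}]
A completely positive matrix with unit diagonal is the Gram matrix of unit vectors $c_1,\dots,c_n$ with nonnegative coordinates. After a small change, we may assume that all coordinates are positive.

We may also assume that the coordinates of each $c_j$ have the same sum $L$. Indeed, fix $L>\max_j\|c_j\|_1$. For a large integer $k$, choose $t_j\in(0,1)$ with $t_j^2+(L-t_j\|c_j\|_1)^2/k=1$. Replace $c_j$ by $t_jc_j$ followed by $k$ new coordinates, each equal to $(L-t_j\|c_j\|_1)/k$. The new vectors are unit vectors with coordinate sum $L$, and their Gram matrix converges to the old one as $k\to\infty$.

Let $M$ be the Gram matrix of such vectors $c_j=(c_{j1},\dots,c_{jm})$. Choose $\alpha>0$ with $m\alpha<\log2$ and $\sqrt{2\alpha}<\beta\min_{j,i}c_{ji}$. For large $N$, let the first $n$ spins determine a type $j(\sigma)\in\{1,\dots,n\}$ through a fixed surjection. Among the other spins, select $m$ disjoint blocks $\sigma^{(1)},\dots,\sigma^{(m)}$, each of size $\lfloor\alpha N/\log2\rfloor$. With independent $\mathcal N(0,N)$ variables $X_i(\cdot)$, define
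$$
H_N(\sigma)=\sum_{i=1}^mc_{j(\sigma),i}\,X_i(\sigma^{(i)})\ .
$$
This is a Gaussian spin glass. Suppose that $N'$ spins do not enter the Hamiltonian. By \eqref{eqn:REM}, the partition function restricted to any one type equals $2^{N'}e^{\beta La_N}$ times a factor whose logarithm is tight. The same holds if we also require every block $\sigma^{(i)}$ to maximize $X_i$.

Thus, with probability bounded below, each of these $n$ smaller sets of configurations has Gibbs measure bounded below. If $\sigma^j$ lies in the $j$-th set for every $j$, then $R_n=M$. Finally, the same computation and Gaussian concentration give $f_N(\beta')\to\log2-m\alpha+\beta'L\sqrt{2\alpha}$ for all $\beta'$ near $\beta$. This limit is differentiable.
\end{proof}

We end with the example announced in Proposition \ref{prop:criterion}. Fix $0<\alpha<\log2$ and $\beta>\max\{\sqrt{2\alpha},\log2/\sqrt{2\alpha}\}$. Take $\alpha'<\alpha$ so close to $\alpha$ that $\alpha'+\beta(\sqrt{2\alpha}-\sqrt{2\alpha'})<\log2$. Let $a_N$ and $a_N'$ be the medians of the maxima of $\lfloor e^{\alpha N}\rfloor$ and $\lfloor e^{\alpha'N}\rfloor$ independent $\mathcal N(0,N)$ variables. For large $N$, split the hypercube into three parts:
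\begin{itemize}
\item $\lfloor e^{\alpha N}\rfloor$ configurations, each with its own energy;
\item $\lfloor e^{\alpha'N}\rfloor$ groups of $\lceil e^{\beta(a_N-a_N')}\rceil$ configurations, with one energy per group;
\item the remaining configurations, all with the same energy.
\end{itemize}
The energies are independent $\mathcal N(0,N)$ variables. By \eqref{eqn:REM}, each of the first two parts contributes $e^{\beta a_N}$ to the partition function, up to a factor with tight logarithm, and so does its highest energy level. The third part is negligible.

With probability bounded below, the two highest levels therefore both have Gibbs measure bounded below, while their energies per spin differ by $\sqrt{2\alpha}-\sqrt{2\alpha'}+o(1)$. Hence $f_N''(\beta)/N$ stays bounded away from $0$, and some limit of the Gibbs measures is not stochastically stable. Its overlap matrices are nevertheless completely positive, by Theorem \ref{thm:spin}.

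\end{document}
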